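\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\def\p{\mathbb{P}}
\def\e{\mathbb{E}}
\def\ind{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Law and absorption of resurrected L\'evy processes]
{Short proofs for the law and the absorption of resurrected L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L\'evy process; resurrection; absorption; compensation formula; Mecke equation}
\subjclass[2010]{60G51}

\begin{document}

\begin{abstract}
Deleting one after another the jumps which would take a L\'evy process out of $(0,\infty)$ produces the resurrected process. Caballero, Chaumont and Rivero expressed its law through that of the killed process, and gave a condition under which its absorption time at $0$ has finite mean. We prove each of these two theorems by one application of a classical formula for sums over the jumps of a L\'evy process. Neither the Markov property of the resurrected process nor any first passage distribution is needed. We also show that the constant in the absorption condition is optimal.
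\end{abstract}

\maketitle

\section{Introduction}

Start a real L\'evy process $X$ from a positive level, and delete each jump that would carry it into $(-\infty,0]$. The resulting process $Z$ is said to be resurrected in the positive half-line, and the times of the deleted jumps are its resurrection times. It can still reach $0$ at a finite time $\zeta$, either between two resurrections or through an accumulation of them, and it is then absorbed. One would like to know the law of $Z$ and to decide whether $\zeta$ is finite.

The construction goes back to Ikeda, Nagasawa and Watanabe \cite{inw} and Meyer \cite{me}. For symmetric stable processes, Bogdan, Burdzy and Chen \cite{bbc} identified it with a Feynman--Kac transform of the killed process and studied the approach to the boundary; see Wagner \cite{wa} for other symmetric processes. The self-similar case is treated by Kim, Song and Vondra\v{c}ek \cite{ksv}. Decreasing processes are studied through fractional calculus in \cite{dtx}, \cite{li} and \cite{bls}. For general L\'evy processes, Caballero, Chaumont and Rivero \cite{ccr} proved the Feynman--Kac formula (their Theorem 1) and a criterion for absorption when $X$ drifts towards $-\infty$ (their Theorem 3). Both of their proofs proceed from one resurrection to the next. They use the strong Markov property of $Z$, taken from \cite{inw,me}, and the joint law of the first passage time and the undershoot, taken from \cite{dr,gm}. The criterion also uses the Wiener--Hopf factorization of the potential measure of the killed process.

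The purpose of this note is to prove these two theorems in full without those ingredients, by summing over all the deleted jumps at once. In Section \ref{sec:res} we observe that $Z$ does not change if a deleted jump is erased from $X$ beforehand. Mecke's equation turns this observation into the recursion which characterizes the Poisson distribution, and the Feynman--Kac formula follows, for arbitrary functionals of the path. In Section \ref{sec:abs}, which does not depend on that formula, the criterion is obtained from a linear inequality between the means of two consecutive resurrection times. Ladder processes appear only when the hypothesis is translated into the notation of \cite{ccr}. Section \ref{sec:gamma} shows that this hypothesis cannot be dropped, which answers a question in the introduction of \cite{ccr}. We do not revisit the results of \cite{ccr} on creeping and stable processes.

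\section{The resurrected process}\label{sec:res}

\subsection{Definition and notation}
Let $X$ be the canonical process on the space $D$ of c\`adl\`ag paths, with the usual augmented filtration. Under $\p$ it is a L\'evy process issued from $0$, with L\'evy measure $\pi$. We write $\Delta X_s=X_s-X_{s-}$ and
\[q(y)=\pi((-\infty,-y]),\qquad y>0.\]
This is the function $\bar\pi^-(-y)$ of \cite{ccr}. The starting point $x>0$ is fixed throughout. (For $x=0$ one has $\zeta=0$ and there is nothing to prove.) Set $\tau_0=0$, $X^{(1)}=x+X$ and, for $n\ge1$,
\[\tau_n=\inf\{t\ge0:X^{(n)}_t\le0\},\qquad
X^{(n+1)}=X^{(n)}-\Delta X^{(n)}_{\tau_n}\ind_{[\tau_n,\infty)},\]
with $X^{(n+1)}=X^{(n)}$ if $\tau_n=\infty$. The stopping times $\tau_n$ increase to a limit $\zeta$. The resurrected process is given by $Z_t=X^{(n)}_t$ for $t<\tau_n$, and $Z_t=0$ for $t\ge\zeta$.

Suppose that $\tau_n<\infty$. If $Z_{\tau_n-}>0$, then $\tau_{n+1}>\tau_n$ by right continuity, and we call $\tau_n$ a \emph{resurrection time}. Otherwise $Z_{\tau_n-}=0$ and $\zeta=\tau_n$. In both cases,
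\begin{equation}\label{restart}
Z_{\tau_n}=Z_{\tau_n-}\quad\mbox{and}\quad
X^{(n+1)}_{\tau_n+t}=Z_{\tau_n}+X_{\tau_n+t}-X_{\tau_n},\quad t\ge0.
\end{equation}
Strictly between two consecutive $\tau_k$'s, we have $Z_{s-}+\Delta X_s=Z_s>0$. Hence, for $0<s\le\tau_n$,
\begin{equation}\label{times}
s\mbox{ is a resurrection time}\iff 0<Z_{s-}\le-\Delta X_s.
\end{equation}

\subsection{Sums over jumps}
We shall use two textbook formulas, in which the sums run over the jump times of $X$. The first is the compensation formula, see Section O.5 of \cite{be}: for every nonnegative predictable $H$,
\begin{equation}\label{comp}
\e\Big(\sum_sH(s,\Delta X_s)\Big)=\e\Big(\int_0^\infty ds\int\pi(dz)\,H(s,z)\Big).
\end{equation}
The second is Mecke's equation, see \cite{mecke} or Section 4.1 of \cite{lp}. A Poisson point process $\eta$ with $\sigma$-finite intensity $\lambda$ satisfies $\e\sum_{p\in\eta}g(p,\eta-\delta_p)=\int\e\,g(p,\eta)\,\lambda(dp)$ for all measurable $g\ge0$. Apply this to the jumps of $X$ of modulus larger than $\varepsilon$, which are independent of the rest of the path, and let $\varepsilon\downarrow0$. For every nonnegative measurable\footnote{Universal measurability is enough, since \eqref{mecke} is an equality between $\sigma$-finite measures. This covers functionals defined through hitting times.} function $G$ on $(0,\infty)\times\mathbb{R}\times D$, we get
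\begin{equation}\label{mecke}
\e\Big(\sum_sG\big(s,\Delta X_s,X-\Delta X_s\ind_{[s,\infty)}\big)\Big)
=\e\Big(\int_0^\infty ds\int\pi(dz)\,G(s,z,X)\Big).
\end{equation}

\subsection{The law of the resurrected process}
The next lemma is deterministic. In it, $Z$ and $\zeta$ are viewed as functions of the path of $X$.

\begin{lemma}\label{erase}
Let $s$ be a jump time of a path $\omega$, and let $\omega'=\omega-\Delta\omega_s\ind_{[s,\infty)}$. Then $s$ is a resurrection time of $\omega$ if and only if $s<\zeta(\omega')$ and $\Delta\omega_s\le-Z_s(\omega')$. In that case the two paths have the same $Z$, the same $\zeta$ and, apart from $s$, the same resurrection times.
\end{lemma}

\begin{proof}
The two constructions agree on $[0,s)$. If $\tau_n<s$ for all $n$, neither condition holds. Otherwise, there is an $n$ such that $\tau_{n-1}<s\le\tau_n$ for both paths. Let $y$ be the common value of $X^{(n)}_{s-}$. As $\omega'$ is continuous at $s$, each of the two conditions says that $0<y\le-\Delta\omega_s$. When this holds, $X^{(n+1)}(\omega)=X^{(n)}(\omega')$, so the remaining steps of the two constructions are identical.
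\end{proof}

Theorem 1 of \cite{ccr} is the case $F(w)=f(w_t)$ of the following result.

\begin{theorem}\label{law}
Let $t\ge0$ and let $F$ be a nonnegative measurable functional of the path on $[0,t]$. Then
\begin{equation}\label{fk}
\e\big(F(Z)\ind_{\{t<\zeta\}}\big)
=\e\Big(F(x+X)\exp\Big(\int_0^tq(x+X_s)\,ds\Big)\ind_{\{t<\tau_1\}}\Big).
\end{equation}
\end{theorem}

\begin{proof}
On $\{t<\zeta\}$, put $A=\int_0^tq(Z_s)\,ds$. Let $B_n$ be the event that $t<\zeta$ and that $(0,t]$ contains exactly $n$ resurrection times. We apply \eqref{mecke} to
\[G(s,z,\cdot)=F(Z)\,\ind_{B_n}\ind_{\{s\le t,\ z\le-Z_s\}}.\]
By Lemma \ref{erase}, the term of index $s$ on the left-hand side equals $F(Z)\ind_{B_{n+1}}$ if $s$ is a resurrection time in $(0,t]$, and vanishes otherwise. On $B_{n+1}$ there are $n+1$ such times. Therefore
\begin{equation}\label{rec}
(n+1)\,\e\big(F(Z)\ind_{B_{n+1}}\big)=\e\big(F(Z)A\,\ind_{B_n}\big).
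\end{equation}
Since $F(Z)A$ is again a functional of $Z$ on $[0,t]$, we may iterate:
\begin{equation}\label{poisson}
\e\big(F(Z)\ind_{B_n}\big)=\e\Big(F(Z)\frac{A^n}{n!}\ind_{B_0}\Big).
\end{equation}
Now sum over $n\ge0$. The events $B_n$ partition $\{t<\zeta\}$, and $B_0=\{t<\tau_1\}$, on which $Z=x+X$ up to time $t$.
\end{proof}

\begin{remark}
Identity \eqref{poisson} says that, on $\{t<\zeta\}$ and given $(Z_s)_{s\le t}$, the number of resurrections up to time $t$ is Poisson with mean $A$. The weight $e^A$ in \eqref{fk} is thus the inverse of the conditional probability that no resurrection has occurred. The recursion \eqref{rec} is the characterization of the Poisson law used in the Stein--Chen method \cite{ch}. For finite Markov chains, the analogous Poisson property of the virtual jumps is known from uniformization, see \cite{rt}.
\end{remark}

\section{Absorption when $X$ drifts towards $-\infty$}\label{sec:abs}

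Denote the mean passage time of $X$ below $-y$ by
\[h(y)=\e\big(\inf\{t\ge0:y+X_t\le0\}\big),\qquad y\ge0.\]
This function is nondecreasing and $h(0)=0$. At level $y$, resurrections occur at rate $q(y)$, and each of them postpones the next passage below $0$ by a time of mean $h(y)$. One unit of time spent at $y$ therefore generates $h(y)q(y)$ further units on average, which suggests the following statement.

\begin{theorem}\label{abs}
Assume that $h$ is finite and that $c:=\sup_{y>0}h(y)q(y)<1$. Then
\[\e(\zeta)\le\frac{h(x)}{1-c}.\]
\end{theorem}

\begin{proof}
Suppose that $\e(\tau_n)\le h(x)/(1-c)$, as is the case for $n=0$. Then $\tau_0,\dots,\tau_n$ are a.s.\ finite. By \eqref{restart} and the strong Markov property of $X$, we have $\e(\tau_{k+1}-\tau_k)=\e(h(Z_{\tau_k}))$ for $0\le k\le n$. Add these equalities, then use \eqref{times} with $h(0)=0$, and finally \eqref{comp}:
\begin{align}
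\e(\tau_{n+1})&=h(x)+\e\Big(\sum_{0<s\le\tau_n}h(Z_{s-})\ind_{\{\Delta X_s\le-Z_{s-}\}}\Big)\nonumber\\
&=h(x)+\e\Big(\int_0^{\tau_n}h(Z_s)q(Z_s)\,ds\Big).\label{key}
\end{align}
Hence $\e(\tau_{n+1})\le h(x)+c\,\e(\tau_n)\le h(x)/(1-c)$. The bound thus holds for every $n$, and it passes to $\zeta$ by monotone convergence.
\end{proof}

It remains to express the hypothesis in the notation of \cite{ccr}. Assume that $X$ is not a compound Poisson process. Let $k(\alpha,\beta)$ and $k^*(\alpha,\beta)$ be the Laplace exponents of its ascending and descending ladder processes (time and height), and let $I_t=\inf_{s\le t}X_s$. For $\alpha,\beta>0$, the Wiener--Hopf identities of Section VI.2 of \cite{be} read
\begin{equation}\label{wh}
\alpha\int_0^\infty e^{-\alpha t}\,\e(e^{\beta I_t})\,dt=\frac{k^*(\alpha,0)}{k^*(\alpha,\beta)},
\qquad k(\alpha,0)\,k^*(\alpha,0)=\alpha,
\end{equation}
where the local times are normalized as in \cite{ccr}. The killing rate $\kappa=k(0,0)$ is positive when $X$ drifts towards $-\infty$. The renewal function $U^*$ of the descending ladder height process is determined by $\int_{[0,\infty)}e^{-\beta y}\,dU^*(y)=1/k^*(0,\beta)$. We can now state Theorem 3 of \cite{ccr}.

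\begin{corollary}\label{main}
Assume that
\begin{itemize}
\item[$(i)$] $0$ is regular for $(-\infty,0)$,
\item[$(ii)$] $X$ drifts towards $-\infty$,
\item[$(iii)$] $\gamma:=\sup_{y>0}U^*(y)q(y)<\kappa$.
\end{itemize}
Then $\e(\zeta)\le U^*(x)/(\kappa-\gamma)<\infty$ for every starting point $x$. In particular, $\zeta<\infty$ almost surely.
\end{corollary}

\begin{proof}
By $(i)$, $X$ is not compound Poisson. Letting $\alpha\downarrow0$ in \eqref{wh} gives $\int_0^\infty\e(e^{\beta I_t})\,dt=1/(\kappa\,k^*(0,\beta))$. By uniqueness of Laplace transforms,
\[h(y)\le\int_0^\infty\p(-I_t\le y)\,dt=\kappa^{-1}U^*(y).\]
So Theorem \ref{abs} applies, with $c\le\gamma/\kappa$.
\end{proof}

\begin{remark}
The last computation is classical, see Proposition VI.17 in \cite{be}. The form $\sup hq<1$ of the condition is announced, without proof and for general Markov processes, in the last section of \cite{ccr}. The constant $1/(1-c)$ also appears in that paper, as the sum of a geometric series. What is different here is that \eqref{key} replaces the analysis of the transition kernel of $(Z_{\tau_n})$. The reasoning is of the same kind as the computation of the mean busy period of a queue, or Khas'minskii's lemma \cite{kh}.
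\end{remark}

\begin{remark}
If $hq$ is a constant $c<1$, then \eqref{key} gives $\e(\zeta)=h(x)/(1-c)$. This is the case when $-X$ is a stable subordinator of index $\beta$, with $1/c=\Gamma(1+\beta)\Gamma(1-\beta)$. We recover the formula for the mean lifetime found in \cite{dtx}.
\end{remark}

\section{The Gamma case}\label{sec:gamma}

Let $-X$ be a Gamma subordinator: it has no drift and its L\'evy measure is $au^{-1}e^{-bu}\,du$ on $(0,\infty)$, where $a,b>0$. This example is left open in \cite{ccr}, and the authors of \cite{dtx} report simulations suggesting that there is no absorption.

Conditions $(i)$ and $(ii)$ hold, and we may take $\kappa=1$ and $U^*(y)=\int_0^\infty\p(-X_t\le y)\,dt$. The event $\{-X_t\le y\}$ excludes jumps of modulus larger than $y$ before time $t$, so its probability is at most $e^{-tq(y)}$. Consequently $\gamma\le1=\kappa$. The next result therefore shows that $(iii)$ can be neither dropped nor weakened to $\gamma\le\kappa$.

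\begin{proposition}
If $-X$ is a Gamma subordinator, then $\zeta=\infty$ almost surely, for every $x>0$.
\end{proposition}

\begin{proof}
Before $\zeta$, the process $Z$ is positive and decreases only by jumps. These are the jumps of $X$ such that $-\Delta X_s<Z_{s-}$. Fix $t>0$ and let $S=\sum_{s\le t,\,s<\zeta}\log(Z_{s-}/Z_s)$, so that $Z_s\ge xe^{-S}$ for $s<t\wedge\zeta$. By \eqref{comp},
\[\e(S)\le t\,\sup_{y>0}\int_0^y\log\Big(\frac{y}{y-u}\Big)\frac{a\,du}{u}
=at\int_0^1\log\Big(\frac1{1-v}\Big)\frac{dv}{v}<\infty.\]
Thus $Z$ is a.s.\ bounded away from $0$ on $[0,t\wedge\zeta)$.

On the other hand, $\zeta<\infty$ implies $Z_{\zeta-}=0$. This is clear if $\zeta=\tau_n$ for some $n$. If not, the $\tau_n$ increase strictly to $\zeta$, and $Z_{\tau_n}\le|\Delta X_{\tau_n}|\to0$ by \eqref{times}, because $X$ is c\`adl\`ag. We conclude that $\zeta>t$ a.s., for every $t$.
\end{proof}

\begin{thebibliography}{99}

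\bibitem{bls} {\sc D.~Berger, C.~Li and R.L.~Schilling:} Bernstein fractional derivatives: censoring and stochastic processes. arXiv:2511.01760, (2025).

\bibitem{be} {\sc J.~Bertoin:} {\it L\'evy processes.} Cambridge University Press, Cambridge, 1996.

\bibitem{bbc} {\sc K.~Bogdan, K.~Burdzy and Z.-Q.~Chen:} Censored stable processes. {\it Probab. Theory Related Fields} 127, 89--152, (2003).

\bibitem{ccr} {\sc M.E.~Caballero, L.~Chaumont and V.~Rivero:} L\'evy processes resurrected in the positive half-line. {\it Electron. Commun. Probab.} 29, no.~71, 1--14, (2024). Theorem numbers refer to arXiv:2404.19399.

\bibitem{ch} {\sc L.H.Y.~Chen:} Poisson approximation for dependent trials. {\it Ann. Probab.} 3, 534--545, (1975).

\bibitem{dr} {\sc R.A.~Doney and V.~Rivero:} Asymptotic behaviour of first passage time distributions for L\'evy processes. {\it Probab. Theory Related Fields} 157, 1--45, (2013).

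\bibitem{dtx} {\sc Q.~Du, L.~Toniazzi and Z.~Xu:} Censored stable subordinators and fractional derivatives. {\it Fract. Calc. Appl. Anal.} 24, 1035--1068, (2021).

\bibitem{gm} {\sc P.S.~Griffin and R.A.~Maller:} The time at which a L\'evy process creeps. {\it Electron. J. Probab.} 16, 2182--2202, (2011).

\bibitem{inw} {\sc N.~Ikeda, M.~Nagasawa and S.~Watanabe:} A construction of Markov processes by piecing out. {\it Proc. Japan Acad.} 42, 370--375, (1966).

\bibitem{kh} {\sc R.Z.~Khas'minskii:} On positive solutions of the equation $\mathfrak{A}u+Vu=0$. {\it Theory Probab. Appl.} 4, 309--318, (1959).

\bibitem{ksv} {\sc P.~Kim, R.~Song and Z.~Vondra\v{c}ek:} Positive self-similar Markov processes obtained by resurrection. {\it Stochastic Process. Appl.} 156, 379--420, (2023).

\bibitem{lp} {\sc G.~Last and M.~Penrose:} {\it Lectures on the Poisson process.} Cambridge University Press, Cambridge, 2018.

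\bibitem{li} {\sc C.~Li:} Censored fractional Bernstein derivatives and stochastic processes. arXiv:2406.12562, (2024).

\bibitem{mecke} {\sc J.~Mecke:} Station\"are zuf\"allige Ma{\ss}e auf lokalkompakten Abelschen Gruppen. {\it Z. Wahrscheinlichkeitstheorie und Verw. Gebiete} 9, 36--58, (1967).

\bibitem{me} {\sc P.A.~Meyer:} Renaissance, recollements, m\'elanges, ralentissement de processus de Markov. {\it Ann. Inst. Fourier} 25, no.~3-4, 465--497, (1975).

\bibitem{rt} {\sc V.~Rao and Y.W.~Teh:} Fast MCMC sampling for Markov jump processes and extensions. {\it J. Mach. Learn. Res.} 14, 3295--3320, (2013).

\bibitem{wa} {\sc V.~Wagner:} Censored symmetric L\'evy-type processes. {\it Forum Math.} 31, 1351--1368, (2019).

\end{thebibliography}
\end{document}
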